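\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bZ}{\mathbf{Z}}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\dist}{dist}
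\DeclareMathOperator{\cov}{cov}

\title{Conditional universality of hyperbolic flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hou and Tian proved that on a basic set of a flow one can prescribe the entropy of an ergodic measure together with its Birkhoff averages. We show that one can prescribe its whole isomorphism class. Let $\Lambda$ be a mixing basic set, let $g:\Lambda\to\R^d$ be continuous and let $\alpha$ be a relative interior value of $\int g\,d\mu$. Then every aperiodic ergodic flow whose entropy is less than $\max\{h_\mu(\Phi):\int g\,d\mu=\alpha\}$ is isomorphic to a fully supported invariant measure $\nu$ with $\int g\,d\nu=\alpha$, and these copies are as dense as entropy permits. For non-mixing basic sets a single eigenvalue is the only further obstruction. We also obtain strictly ergodic copies, and Borel embeddings defined off a universally null set. A smooth horseshoe shows that the restrictions in these two results cannot be removed. The main theorem has a counterpart for singular hyperbolic attractors.
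\end{abstract}

\section{Introduction}

The horseshoe theorem of Katok \cite{Ka} implies that a $C^{1+\alpha}$ surface diffeomorphism has ergodic measures of every entropy in $[0,h_{top})$. His conjecture that this persists in all dimensions was recently disproved by Lin and Tian \cite{LT}. Under hyperbolicity much more is true. Dong, Hou and Tian \cite{DHT} for maps, and Hou and Tian \cite{HT} for flows, showed that the entropy of an ergodic measure can be chosen freely below the natural bound even after its Birkhoff averages have been fixed. For maps this has since been refined in two directions. The measure can be taken to have strictly ergodic support \cite{HLTYZ}. For H\"older observables on mixing sets it can be taken Bernoulli, along analytic paths \cite{HT26}. Strictly ergodic sets of given entropy in suspension flows, without constraint, were constructed in \cite{AOR}.

Entropy is only one isomorphism invariant. A second line of work, beginning with Krieger \cite{Kr}, proves that certain maps are \emph{universal}: they contain every non-atomic ergodic automorphism of smaller entropy. See \cite{QS16,Bu,CM} for maps with specification properties and \cite{Ho13} for the almost Borel version. The closest result for flows is due to Quas and Soo \cite{QS12}: the time-one map of a topologically weakly mixing H\"older suspension over a subshift of finite type is universal. That theorem embeds transformations, so the resulting measures need not be invariant under the flow, and it does not fix averages. We know of no such theorem for the action of $\R$. The two lines of work meet in the following question.

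\begin{question}\label{q}
Which measure-preserving flows are isomorphic to an invariant measure of a given hyperbolic flow with given Birkhoff averages?
\end{question}

Let $X\in\mathscr X^1(M)$ be a $C^1$ vector field on a closed manifold, with flow $\Phi=(\phi_t)_{t\in\R}$. For a compact invariant set $\Lambda$, let $\cM(\Lambda)$ be the space of invariant probability measures on $\Lambda$ with the weak$^*$ topology. We write $h(\mu)=h_\mu(\phi_1)$ for the entropy of $\mu$ and $S_\mu$ for its support.

\begin{definition}
A \emph{basic set} is a transitive, locally maximal hyperbolic set which is not a single orbit. Its \emph{period group} $\Gamma(\Lambda)$ is the closed subgroup of $\R$ generated by the periods of its closed orbits.
\end{definition}

Unlike \cite{HT}, we do not ask cross-sections to be totally disconnected, so transitive Anosov flows are included. One has $\Gamma(\Lambda)=\R$ exactly when $\Lambda$ is topologically mixing.

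\begin{definition}
An \emph{abstract flow} $\bZ=(Z,m,(T_t))$ is an ergodic measure-preserving flow on a standard probability space whose periodic points (fixed points included) form a null set. Given a closed subgroup $\Gamma\ne\{0\}$ of $\R$, we call $\bZ$ \emph{$\Gamma$-compatible} if there is a measurable $\theta_Z:Z\to\R/\Gamma$ with $\theta_Z\circ T_t=\theta_Z+t$. A \emph{copy} of $\bZ$ is an invariant measure $\nu$ such that $(M,\nu,\Phi)$ is isomorphic to $\bZ$.
\end{definition}

Compatibility is no condition if $\Gamma=\R$. If $\Gamma=\tau\Z$, it says that $1/\tau$ is an eigenfrequency. Compatible abstract flows of every entropy exist: take a suspension with constant roof in $\Gamma$ over a Bernoulli shift or an irrational rotation.

For $g\in C(\Lambda,\R^d)$ let $L_g=\{\int g\,d\mu:\mu\in\cM(\Lambda)\}$, and let $\ri L_g$ be its relative interior. For $\alpha\in L_g$ and $c\geq0$ put
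\begin{gather*}
M_g(\alpha)=\Big\{\mu\in\cM(\Lambda):\int g\,d\mu=\alpha\Big\},\qquad
H_g(\alpha)=\sup_{\mu\in M_g(\alpha)}h(\mu),\\
M_g(\alpha,c)=\{\mu\in M_g(\alpha):h(\mu)\ge c\}.
\end{gather*}
Our first result answers Question \ref{q} throughout the range of $(\alpha,c)$ treated in \cite{HT}.

\begin{theoremalph}\label{A}
Let $\Lambda$ be a basic set, $g\in C(\Lambda,\R^d)$ and $\alpha\in\ri L_g$. For an abstract flow $\bZ$ of entropy $c<H_g(\alpha)$ the following are equivalent.
\begin{enumerate}
\item[(1)] $\cM(\Lambda)$ contains a copy of $\bZ$.
\item[(2)] $\bZ$ is $\Gamma(\Lambda)$-compatible.
\item[(3)] The copies $\nu$ of $\bZ$ with $\int g\,d\nu=\alpha$ and $S_\nu=\Lambda$ are dense in $M_g(\alpha,c)$.
\end{enumerate}
In particular, if $\Lambda$ is mixing, then (3) holds for every abstract flow of entropy $c<H_g(\alpha)$.
\end{theoremalph}

\begin{remark}\label{recover}
The ergodic, fully supported measures of entropy $c$ form a $G_\delta$ subset of $M_g(\alpha,c)$, because entropy is upper semi-continuous. Theorem \ref{A}, applied to any one compatible flow of entropy $c$, shows that this subset is dense. This is \cite[Theorem A]{HT}. Since $H_g>0$ on $\ri L_g$, the case $c=0$, $d=2$ gives \cite[Theorem B]{HT}.
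\end{remark}

\begin{remark}
The range cannot be enlarged. For $g=0$, only one measure has entropy $H_g(0)$. If $g$ is the distance to a strictly ergodic subset of positive entropy, then $0$ is an endpoint of $L_g$ and $H_g(0)>0$, but $M_g(0)$ is a single measure. Finally, by upper semi-continuity no measure outside $M_g(\alpha,c)$ is a limit of copies of $\bZ$ lying in $M_g(\alpha)$.
\end{remark}

The second result replaces full support by a support that is \emph{strictly ergodic}, that is, minimal and uniquely ergodic.

\begin{theoremalph}\label{B}
Let $\Lambda,g,\alpha$ be as in Theorem \ref{A}, let $0\le c<H_g(\alpha)$, and let $V\subset\cM(\Lambda)$ be an open set meeting $M_g(\alpha,c)$. There is a closed subgroup $\Gamma'\neq\{0\}$ of $\Gamma(\Lambda)$ such that every $\Gamma'$-compatible abstract flow of entropy $c$ has a copy in $V\cap M_g(\alpha)$ with strictly ergodic support. One can take $\Gamma'=\Gamma(\Lambda)$ if $\Lambda$ is not mixing, and also if every basic set contained in $\Lambda$ is mixing.
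\end{theoremalph}

\begin{remark}
The last condition holds when distinct closed orbits have incommensurable periods, as they do for a $C^r$-generic vector field.

The non-mixing case covers diffeomorphisms. Suppose that a non-trivial transitive locally maximal hyperbolic set of a diffeomorphism has $p$ mixing components. Its suspension with roof $1$ has period group $p\Z$. An isomorphism between ergodic suspensions with roof $1$ preserves the height modulo $1$ up to a constant, so it induces an isomorphism of the bases. Thus Theorems \ref{A} and \ref{B} hold for that hyperbolic set and all non-atomic ergodic automorphisms with eigenvalue $e^{2\pi i/p}$. For these systems this upgrades \cite[Theorem A]{HLTYZ} from a prescribed entropy to a prescribed isomorphism class.
\end{remark}

The third result embeds many measures at once. An invariant Borel subset of a Borel flow is \emph{full} if it has measure one for every invariant probability measure. Let $R_g(\alpha)$ be the set of $x\in\Lambda$ with $\frac1t\int_0^tg(\phi_sx)\,ds\to\alpha$ as $t\to+\infty$.

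\begin{theoremalph}\label{C}
Let $\Lambda$ be a mixing basic set, $g\in C(\Lambda,\R^d)$ and $\alpha\in\ri L_g$. Let $(T_t)$ be a free Borel flow on a standard Borel space, all of whose ergodic probability measures have entropy less than $H_g(\alpha)$. Then some full subset admits an injective equivariant Borel map into $R_g(\alpha)$.
\end{theoremalph}

It follows that, up to periodic orbits and null sets, mixing basic sets are classified by their entropy (Corollary \ref{class}).

One would like to have $\Gamma'=\Gamma(\Lambda)$ always in Theorem \ref{B}. One would also like an everywhere defined map in Theorem \ref{C}, as Hochman obtained for mixing subshifts of finite type \cite{Ho19}. Both statements are false.

\begin{theoremalph}\label{D}
There is a mixing basic set $\Lambda$ of a $C^\infty$ flow on a closed $3$-manifold such that
\begin{enumerate}
\item[(1)] no weakly mixing measure in $\cM(\Lambda)$ has minimal support;
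\item[(2)] no topologically mixing minimal flow on a compact metric space admits an equivariant Borel map into $\Lambda$.
\end{enumerate}
\end{theoremalph}

For instance, the horocycle flow of a closed hyperbolic surface has zero entropy, so it has fully supported copies in this $\Lambda$. Yet it has no copy with minimal support and no everywhere defined Borel embedding.

The proofs have two main ingredients. The first is a density theorem for approximate isomorphisms among joinings (Theorem \ref{key}). Applying Baire category to joinings is the method of Burton and Rothstein \cite{BR}, used with specification in \cite{QS16}. Markers and dictionaries are classical tools of such codings. Here we allow joinings that are neither ergodic nor graphs. This absorbs the timing errors of continuous time and keeps the space convex. The second ingredient uses that convexity to restore the constraint exactly, by means of measures whose averages surround $\alpha$. That idea comes from \cite{DHT,HT}. For Theorem \ref{B} we combine these with nested basic sets, as in \cite{HLTYZ}.

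\subsection*{Outline of the paper}
Section \ref{s2} proves the density of approximate isomorphisms for directed families of basic sets. Section \ref{s3} gives abstract conditions for conditional universality and deduces Theorem \ref{A}. Section \ref{s4} proves Theorems \ref{B}, \ref{C} and \ref{D}. Section \ref{s5} treats singular hyperbolic attractors.

\section{Density of approximate isomorphisms}\label{s2}

We regard $M$ as a submanifold of the closed unit ball $\mathbb B$ of $\ell^2$ and measure distances with the norm.

\subsection{Basic sets and directed families}

We use the following classical facts about a basic set $K$. See \cite{Bo72,Bo73}, \cite[\S18.3]{KH} and \cite{FH}.

\begin{description}
\item[(F1)] If $\Gamma(K)=\R$, then $K$ is mixing. If $\Gamma(K)=\tau\Z$, then $K$ is the suspension, with constant roof $\tau$, of a mixing expansive homeomorphism with local product structure. In both cases there is a continuous \emph{phase} $\theta_K:K\to\R/\Gamma(K)$, unique up to a constant, with $\theta_K\circ\phi_t=\theta_K+t$.

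\item[(F2)] (Specification.) For every $\eps>0$ there is $G>0$ with the following property. If $I_j$ are countably many compact intervals at mutual distance at least $G$, and $y_j\in K$ have a common phase, then some $y\in K$ with that phase satisfies $\|\phi_ty-\phi_ty_j\|\le\eps$ for all $j$ and $t\in I_j$.

\item[(F3)] (Coding.) There is a factor map $\pi:\Sigma_\rho\to K$ from a suspension flow over an infinite transitive subshift of finite type $\Sigma$. There are closed nowhere dense sets $\Delta^s,\Delta^u\subset K$, forward and backward invariant respectively, such that every point whose orbit avoids $\Delta^s\cup\Delta^u$ has exactly one preimage. If $\Gamma(K)=\tau\Z$, one can take $\Sigma$ mixing and $\rho\equiv\tau$.

\item[(F4)] $K$ has infinitely many closed orbits, and each is the $\omega$-limit set of a non-periodic point of $K$. It carries a fully supported invariant measure. Its topological entropy is positive and finite, and $h$ is upper semi-continuous on $\cM(K)$.
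\end{description}

It matters that (F2) involves no reparametrization, so we recall the reason in the mixing case. By mixing and local product structure, there is $G$ such that for all $x,x'\in K$ and $t\ge G$, the set $\phi_t(W^{uu}_\eps(x))$ contains a point of $K$ whose forward orbit stays $\eps$-close to that of $x'$. Attach finitely many segments one at a time in this way. Each correction is made along a strong unstable leaf and decays exponentially in the past, so the corrections add up to $O(\eps)$. Compactness handles infinitely many segments. In the non-mixing case (F2) is the specification property of the base map.

\medskip
A nonempty family $\cH$ of basic sets of $X$ is \emph{directed} if any two members lie in a third. Fix such a family for this section and the next. Let $\Lambda$ be the closure of its union, and let $\Gamma$ be the closed subgroup generated by the groups $\Gamma(K)$, $K\in\cH$. The main example is $\cH=\{\Lambda\}$.

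If $\Gamma=\R$, put $\tau=0$ and let $\theta$ be the trivial map to $\R/\Gamma$. If $\Gamma=\tau\Z$ with $\tau>0$, some member $K_*$ has period group $\Gamma$. We then keep only the members containing $K_*$, which does not change the union. Normalized at one point of $K_*$, their phases agree on intersections and define a function $\theta$ on the union.

\begin{lemma}\label{spec}
For $K\in\cH$ and $\eps>0$ there are $K'\in\cH$ and $G,\beta>0$ with the following property. Let $\vartheta\in\R/\Gamma$, let $I_j$ be countably many compact intervals at mutual distance at least $G$, and let $y_j\in K$ have $\theta(y_j)$ within $\beta$ of $\vartheta$. Then some $y\in K'$ satisfies $\theta(y)=\vartheta$ and $\|\phi_ty-\phi_ty_j\|\le\eps$ for all $j$ and $t\in I_j$.
\end{lemma}

\begin{proof}
Choose $\beta$ so that $\|\phi_sx-x\|\le\eps/2$ for $|s|\le\beta$ and $x\in M$. If $\Gamma$ is discrete, take $K'=K$. If $\Gamma=\R$, directedness gives $K'\supset K$ whose period group is $\R$, or is $\tau'\Z$ with $\tau'\le\beta$. In each case, moving every $y_j$ along its orbit for a time at most $\beta$ makes the phases in $K'$ equal. When $\Gamma$ is discrete we make them equal to $\vartheta$. Now apply (F2) to $K'$ and $\eps/2$.
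\end{proof}

\subsection{Joinings and towers}

Fix a $\Gamma$-compatible abstract flow $\bZ$ of finite entropy $c$. Passing to a topological model \cite{BK} and adjoining the coordinate $\theta_Z$, we assume that $Z$ is a compact subset of $\mathbb B$ and that the flow and $\theta_Z$ are continuous.

Let $\cJ$ be the compact convex set of $(T_t\times\phi_t)$-invariant probability measures on $Z\times\Lambda$ with first marginal $m$. The second marginal of $\xi$ is denoted by $\bar\xi$. For $K\in\cH$ put
\[
\cJ(K)=\{\xi\in\cJ:\ y\in K\text{ and }\theta(y)=\theta_Z(z)\text{ for $\xi$-a.e. }(z,y)\},
\qquad \cJ_0=\bigcup_{K\in\cH}\cJ(K).
\]
The set $\cJ_0$ is convex. Every $\mu\in\cM(K)$ is the second marginal of an element of $\cJ(K)$, namely the relatively independent joining of $m$ and $\mu$ over $\R/\Gamma$.

For a probability measure $\xi$ on $Z\times\Lambda$ define
\[
D(\xi)=\inf_{a,b}\int\big(\|y-a(z)\|+\|z-b(y)\|\big)\,d\xi(z,y),
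\]
where $a:Z\to\mathbb B$ and $b:\Lambda\to\mathbb B$ range over Borel maps.

\begin{lemma}\label{defect}
\begin{enumerate}
\item[(1)] $D$ is upper semi-continuous, and $D((1-t)\xi+t\zeta)\le D(\xi)+4t$ for $0\le t\le1$.
\item[(2)] If $\xi\in\cJ$ and $D(\xi)=0$, then $\xi$ is carried by the graph of an isomorphism. In particular $\bar\xi$ is a copy of $\bZ$.
\item[(3)] If $\xi_n\in\cJ$ and $D(\xi_n)\to0$, then $\liminf h(\bar\xi_n)\ge c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Continuous maps into $\mathbb B$ are dense in $L^1$ among Borel maps into $\mathbb B$. So $D$ is an infimum of continuous functions. The inequality holds because the integrand is at most $4$.

(2) Minimizing sequences are Cauchy in $L^1$. Their limits satisfy $y=a(z)$ and $z=b(y)$ almost surely, and they are equivariant because $\xi$ is invariant.

(3) Let $P$ be a finite Borel partition of $Z$ and $\eps>0$. Choose compact subsets of its atoms with total measure greater than $1-\eps$. Take $b_n$ with $\int\|z-b_n(y)\|\,d\xi_n\to0$. Label $y$ by the compact set nearest to $b_n(y)$; this defines a partition $P_n$ of $\Lambda$. For large $n$ the labels of $z$ and $y$ agree with probability greater than $1-2\eps$. Now
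\[
h(\bar\xi_n)\ge h_m(T_1,P)-H_{\xi_n}(P\mid P_n),
\]
and by Fano's inequality the last term is small with $\eps$. Take the supremum over $P$.
\end{proof}

Put $\ell=2\tau+1$. If $B$ is a cross-section, the \emph{column} over $z\in B$ is the orbit segment from $z$ to its next return to $B$.

\begin{lemma}\label{tower}
Let $N\ge\ell$ be an integer and let $Z'\subset Z$ be Borel. There is a Borel cross-section $B$ of an invariant conull set such that $\theta_Z$ is constant on $B$, all return times lie in $[N,N+\ell]$, and the columns over $B\setminus Z'$ have total measure at most $2m(Z\setminus Z')$.
\end{lemma}

\begin{proof}
By Ambrose's theorem \cite{Am}, $\bZ$ is a suspension over an aperiodic automorphism with roof bounded away from zero. If $\tau>0$, use the base $\{\theta_Z=0\}$. Passing to the base of a Rokhlin tower makes all return times as large as we wish. Each return interval can then be cut measurably into pieces with lengths in $[N,N+\ell]\cap\Gamma$. This gives a section $B_0$ with the first two properties.

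Write $m=m_0\times\mathrm{Leb}$ in the corresponding coordinates. Then
\[
\int_0^Nm_0\{z\in B_0:T_sz\notin Z'\}\,ds\le m(Z\setminus Z').
\]
For some $s$ the integrand is at most $m(Z\setminus Z')/N$. Take $B=T_sB_0$ and use $N+\ell\le2N$.
\end{proof}

\subsection{The density theorem}

\begin{theorem}\label{key}
Let $K\in\cH$ and $\xi\in\cJ(K)$ with $h(\bar\xi)>c$. Let $U$ be a neighborhood of $\xi$ in $\cJ$, let $V$ be a neighborhood of $\bar\xi$ in $\cM(\Lambda)$, and let $\eta>0$. Then there is $\xi'\in U\cap\cJ_0$ with
\[
D(\xi')<\eta\qquad\text{and}\qquad\cM(S_{\bar\xi'})\subset V.
\]
\end{theorem}

\begin{proof}
We cut the orbits of $\bZ$ into long columns. To each column we attach a marker followed by $k$ orbit segments that encode it, and we glue these by specification.

\medskip\noindent\textbf{Step 1: ergodic pieces.}
Choose a finite set $\cF$ of continuous functions $Z\times\Lambda\to[-1,1]$ and $0<\kappa<\eta/10$ with two properties. First, $U$ contains every $\xi'\in\cJ$ with $|\int F\,d\xi'-\int F\,d\xi|\le8\kappa$ for all $F\in\cF$. Second, $V$ contains every invariant measure satisfying these inequalities for those $F\in\cF$ that depend only on $y$.

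Since $m$ is ergodic, almost every ergodic component of $\xi$ lies in $\cJ(K)$. The entropies of their second marginals average to $h(\bar\xi)$. The law of large numbers therefore gives $k>1/\kappa$ and ergodic $\xi_1,\dots,\xi_k\in\cJ(K)$ with
\begin{equation}\label{lln}
\Big|\frac1k\sum_{i=1}^k\int F\,d\xi_i-\int F\,d\xi\Big|<\kappa\quad(F\in\cF),
\qquad\sum_{i=1}^kh(\bar\xi_i)>(k+1)c.
\end{equation}
Let $\lambda$ be an ergodic measure on $Z\times K^k$ whose $(z,y_i)$-marginal is $\xi_i$ for each $i$. Almost every ergodic component of the relative product over $Z$ will do. The time-$t$ map is ergodic for $\lambda$ for all but countably many $t$. The theorem is unaffected by a linear rescaling of time, so we assume this for $t=1$.

Choose a finite Borel partition $Q$ of $K$ such that $h_i=h_{\bar\xi_i}(\phi_1,Q)$ satisfy
\[
\sum_{i=1}^kh_i=(k+1)c+3\sigma\quad\text{with }\sigma>0.
\]
For $n\ge1$, $G>0$ and $0\le i\le k$ put
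\[
N=(k+1)n,\qquad I_i=[in,(i+1)n),\qquad I_i^G=[in,(i+1)n-G].
\]
The \emph{name} of a point over an interval, with respect to a partition, is its itinerary at the integer times of that interval. Its measure is that of the set of points sharing it.

\medskip\noindent\textbf{Step 2: a counting estimate.}
Given $\eps_0,G>0$, call $p=(z,y_1,\dots,y_k)$ and $p'=(z',y'_1,\dots,y'_k)$ \emph{close} if
\[
\|\phi_ty_i-\phi_ty_i'\|\le\eps_0\qquad\text{for all }1\le i\le k\text{ and }t\in I_i^G.
\]

\begin{claim}\label{count}
There are $\eps_0>0$ and Borel sets $A_n$ with $\lambda(A_n)\to1$ such that, for each $G>0$, all large $n$ and all $p\in A_n$,
\[
\lambda\{p'\in A_n:p'\text{ is close to }p\}\le e^{-Nc-2n\sigma}.
\]
\end{claim}

To prove this, let $\sigma'=\sigma/(4k+2)$. Let $Q_i$ be the partition of $Z\times K^k$ according to the $Q$-atom of $y_i$. Let $R=\bigvee_iQ_i$, and let $h_R$ be its entropy for $\lambda$ and the time-one map.

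Choose $\chi>0$ so that, for large $n$, at most $e^{n\sigma'}$ $Q$-names of length $n$ differ from a given one in at most $3\chi n$ places. Choose compact subsets of the atoms of $Q$ whose union $C$ has $\bar\xi_i(C)>1-\chi$ for all $i$. Let $\eps_0$ be smaller than their mutual distances. Let $A_n$ consist of the points for which
\begin{itemize}
\item the $R$-name over $[0,N)$ has measure at most $e^{-N(h_R-\sigma')}$;
\item the $R$-name over $I_i$ has measure at least $e^{-n(h_R+\sigma')}$, for $0\le i\le k$;
\item the $Q_i$-name over $I_i$ has measure at most $e^{-n(h_i-\sigma')}$, for $1\le i\le k$;
\item $\phi_ty_i\notin C$ for at most $\chi n$ integers $t\in I_i$, for $1\le i\le k$.
\end{itemize}
The Shannon--McMillan and ergodic theorems give $\lambda(A_n)\to1$.

Fix a $Q_i$-name over $I_i$ for each $1\le i\le k$. The points of $A_n$ with these names have at most $e^{n(h_R-h_i+2\sigma')}$ different $R$-names over $I_i$. They have at most $e^{n(h_R+\sigma')}$ different $R$-names over $I_0$. By the first condition their total measure is at most
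\[
\exp\Big(-n\Big[\sum_ih_i-(3k+2)\sigma'\Big]\Big).
\]
If $p,p'\in A_n$ are close and $\chi n\ge G$, their $Q_i$-names over $I_i$ differ in at most $3\chi n$ places. Given $p$, this leaves at most $e^{kn\sigma'}$ choices for the $k$ names of $p'$. The resulting bound is $e^{-n(\sum h_i-\sigma)}=e^{-Nc-2n\sigma}$, which proves the claim.

\medskip\noindent\textbf{Step 3: the marker and the constants.}
By (F4), choose a closed orbit $\gamma\subset K$ with $\bar\xi_i(\gamma)=0$ for all $i$, and a non-periodic $w\in K$ with $\omega(w)=\gamma$. The set $W=\gamma\cup\{\phi_tw:t\ge0\}$ is compact. It is null for every $\bar\xi_i$, since its points outside $\gamma$ are not recurrent.

Choose $\delta>0$ so that for $|r|\le\delta$ and all $y,z$,
\begin{equation}\label{delta}
\|\phi_ry-y\|\le\eps_0/2,\qquad\|T_rz-z\|\le\kappa.
\end{equation}
Then choose $0<\eps<\min\{\kappa,\eps_0/4\}$ so small that
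\begin{equation}\label{marker}
\|\phi_{s+r}w-\phi_sw\|>2\eps\qquad(0\le s\le\tau,\ r\ge\delta).
\end{equation}
This is possible because $w$ is not periodic and $w\notin\omega(w)$. We also require that $\bar\xi_i\{y:\dist(y,W)>2\eps\}>0$ for each $i$, and that each $F\in\cF$ changes by at most $\kappa$ when both arguments move by at most $\eps$.

Let $K',G,\beta$ be given by Lemma \ref{spec} for $K$ and $\eps$. Take a finite Borel partition $P$ of $Z$ so fine that any $z,z'$ in one atom have phases within $\beta$ of each other and satisfy $\|T_tz-T_tz'\|\le\eps$ for $0\le t\le1$.

\medskip\noindent\textbf{Step 4: the dictionary.}
By the ergodic and Shannon--McMillan theorems we may shrink $A_n$, keeping $\lambda(A_n)\to1$, so that each of its points also satisfies the following for $1\le i\le k$.
\begin{enumerate}
\item[(a)] $\theta(y_i)=\theta_Z(z)$.
\item[(b)] $\big|\frac1n\int_{I_i}F(T_tz,\phi_ty_i)\,dt-\int F\,d\xi_i\big|<\kappa$ for $F\in\cF$.
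\item[(c)] Every subinterval of $I_i$ of length $n/4$ contains a time $t$ with $\dist(\phi_ty_i,W)>2\eps$.
\item[(d)] The $P$-name of $z$ over $[0,N)$ has measure at least $e^{-Nc-n\sigma}$.
\end{enumerate}
For (c) it suffices to require such a time in each eighth of $I_i$. For (d) we use $h_m(T_1,P)\le c$.

Take a maximal family of points $p^j=(z^j,y_1^j,\dots,y_k^j)\in A_n$, $1\le j\le J$, such that the $z^j$ have distinct $P$-names over $[0,N)$ and no two of the $p^j$ are close. By (d), $J\le e^{Nc+n\sigma}$. Let $Z_n$ be the set of $z$ having the $P$-name of some $z^j$.

By maximality, a point of $A_n$ whose first coordinate is not in $Z_n$ is close to some $p^j$. Claim \ref{count} gives
\[
m(Z\setminus Z_n)\le1-\lambda(A_n)+e^{-n\sigma}\longrightarrow0.
\]
Fix $n$ so large that
\begin{equation}\label{large}
m(Z\setminus Z_n)\le\kappa/2,\qquad n\ge4G,\qquad2(k+1)G+2\ell\le\kappa N.
\end{equation}
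Note also that $n\le\kappa N$.

\medskip\noindent\textbf{Step 5: the joining.}
Let $B$ be given by Lemma \ref{tower} for $N$ and $Z_n$, and let $\vartheta$ be its phase. Call the columns over $B\cap Z_n$ \emph{good}. The other columns have total measure at most $\kappa$.

For $z\in B\cap Z_n$ let $j(z)$ be the index of its $P$-name. On $B\setminus Z_n$ let $j$ be constant, equal to one of the values taken on $B\cap Z_n$. Choose $w'=\phi_sw$ with $0\le s\le\tau$ and $\theta(w')=\vartheta$, and put $y_0^j=w'$ for all $j$.

For $z$ in the invariant conull set swept out by $B$, let $\cS(z)$ be the set of $y\in K'$ such that $\theta(y)=\theta_Z(z)$ and
\begin{equation}\label{shadow}
\big\|\phi_{u+t}y-\phi_ty_i^{j(T_uz)}\big\|\le\eps
\quad\text{whenever }T_uz\in B,\ 0\le i\le k,\ t\in I_i^G.
\end{equation}
The intervals $u+I_i^G$ are at mutual distance at least $G$. By (a) and the choice of $P$, the points $\phi_{-u}y_i^{j(T_uz)}$ have phases within $\beta$ of $\vartheta-u=\theta_Z(z)$. So $\cS(z)$ is nonempty by Lemma \ref{spec}. It is compact, and $\cS(T_tz)=\phi_t\cS(z)$.

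The graph of $\cS$ is Borel. Hence $\cS$ is a Borel map into the space of compact sets, and it has a Borel selector \cite[28.8]{Ke}. Lift $m$ to the graph by this selector, and let $\xi'\in\cJ$ be a limit point of the time averages of the lift.

By Lusin's theorem, $\cS$ is continuous on compact sets of measure arbitrarily close to one. Over such a set its graph is closed, and every time average gives that piece of the graph the measure of the set. Therefore $y\in\cS(z)$ for $\xi'$-almost every $(z,y)$. In particular $\xi'\in\cJ(K')$.

\medskip\noindent\textbf{Step 6: averages.}
Let $z_0\in B$ have return time $L$ and index $j$, and let $x\in\cS(z_0)$ and $F\in\cF$. Suppose that the column is good or that $F$ depends only on $y$. By \eqref{shadow} and the choices of $\eps$ and $P$,
\[
\Big|\int_0^LF(T_tz_0,\phi_tx)\,dt-\sum_{i=1}^k\int_{I_i}F(T_tz^j,\phi_ty_i^j)\,dt\Big|\le n+\ell+2kG+\kappa kn.
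\]
By (b) and \eqref{lln}, the sum is within $2\kappa kn+n+\ell$ of $L\int F\,d\xi$. With \eqref{large} this gives
\begin{equation}\label{column}
\Big|\frac1L\int_0^LF(T_tz_0,\phi_tx)\,dt-\int F\,d\xi\Big|\le6\kappa.
\end{equation}
Almost every orbit spends a proportion at most $\kappa$ of its time in columns that are not good. The ergodic theorem gives $|\int F\,d\xi'-\int F\,d\xi|\le8\kappa$, so $\xi'\in U$.

If $F$ depends only on $y$, then \eqref{column} holds in every column. The averages of $F$ over $[0,t]$ are then within $6\kappa+O(N/t)$ of $\int F\,d\xi$, uniformly on $\bigcup_z\cS(z)$. The same holds on the closure of this set, which contains $S_{\bar\xi'}$. Hence $\cM(S_{\bar\xi'})\subset V$.

\medskip\noindent\textbf{Step 7: decoding.}
For $z=T_tz_0$ with $z_0\in B$ and $t\in I_i^G$, put $a(z)=\phi_ty_i^{j(z_0)}$. Put $a=0$ on the remaining set, which has measure at most $\kappa/2$ by \eqref{large}. Then \eqref{shadow} gives $\int\|y-a(z)\|\,d\xi'\le2\kappa$.

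Let $E=\{T_tz_0:z_0\in B\cap Z_n,\ n\le t<N\}$, so that $m(Z\setminus E)\le3\kappa$. We show that
\begin{equation}\label{decode}
z,z'\in E,\quad\cS(z)\cap\cS(z')\ne\emptyset\quad\Longrightarrow\quad\|z-z'\|\le2\kappa.
\end{equation}
Write $z=T_tz_0$ and $z'=T_{t'}z_0'$ as in the definition of $E$, with $r=t-t'\ge0$. Put $j=j(z_0)$ and $j'=j(z_0')$. Take $y\in\cS(z)\cap\cS(z')$ and let $x=\phi_{-t}y$. Then $x\in\cS(z_0)$, $\phi_rx\in\cS(z_0')$ and $r\le N-n$.

Suppose that $r>n-G$. The marker of $z_0'$ keeps $\phi_sx$ within $\eps$ of $W$ for all $s\in[r,r+n-G]$. This interval lies in $[n-G,N]$. Since $n\ge4G$, it contains a subinterval of length $n/4$ of some $I_i^G$ with $i\ge1$. On that subinterval $\phi_sy_i^j$ stays within $2\eps$ of $W$, contrary to (c).

So $r\le n-G$. Then $\phi_rx$ is within $\eps$ of both $\phi_rw'$ and $w'$, and \eqref{marker} forces $r<\delta$. For $i\geq1$ and $s\in I_i^G$, \eqref{delta} and \eqref{shadow} now give
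\[
\|\phi_sy_i^j-\phi_sy_i^{j'}\|\le\eps+\|\phi_sx-\phi_{s+r}x\|+\eps\le\eps_0.
\]
Thus $p^j$ and $p^{j'}$ are close, and $j=j'$. Both columns are good, so $z_0$ and $z_0'$ have the same $P$-name over $[0,N)$. Hence
\[
\|z-z'\|\le\|T_tz_0-T_{t'}z_0\|+\|T_{t'}z_0-T_{t'}z_0'\|\le\kappa+\eps,
\]
which proves \eqref{decode}.

Let $b(y)$ be the conditional expectation of $z$ given $y$ for the normalized restriction of $\xi'$ to $E\times\Lambda$. By \eqref{decode}, $\|z-b(y)\|\le2\kappa$ almost everywhere on $E\times\Lambda$. So $\int\|z-b(y)\|\,d\xi'\le8\kappa$, and $D(\xi')\le10\kappa<\eta$.
\end{proof}

\section{Abstract conditions for conditional universality}\label{s3}

We keep $\cH,\Lambda,\Gamma$ and $\bZ$ as in Section \ref{s2}, and put $\cN_0=\bigcup_{K\in\cH}\cM(K)$. Let $\cN$ be a convex set with $\cN_0\subset\cN\subset\cM(\Lambda)$ satisfying the following condition.
\begin{description}
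\item[(ED)] Every $\mu\in\cN$ is a limit of measures $\mu_n\in\cN_0$ with $\liminf h(\mu_n)\ge h(\mu)$.
\end{description}
For $g\in C(\Lambda,\R^d)$, define $L_g^\cN$, $M_g^\cN(\alpha)$, $H_g^\cN(\alpha)$ and $M_g^\cN(\alpha,c)$ as before, with $\cN$ in place of $\cM(\Lambda)$. Assume that
\[
\alpha\in\ri L_g^\cN\qquad\text{and}\qquad c<H_g^\cN(\alpha),
\]
and put
\[
\cG=\Big\{\xi\in\cJ_0:\int g\,d\bar\xi=\alpha,\ h(\bar\xi)>c\Big\}.
\]

\begin{theorem}\label{abstract}
Under these assumptions:
\begin{enumerate}
\item[(1)] every measure in $M_g^\cN(\alpha,c)$ is the second marginal of an element of $\overline\cG$;
\item[(2)] the set $\{\xi\in\overline\cG:D(\xi)=0,\ S_{\bar\xi}=\Lambda\}$ is residual in $\overline\cG$.
\end{enumerate}
Consequently every measure in $M_g^\cN(\alpha,c)$ is a limit of copies $\nu$ of $\bZ$ with $\int g\,d\nu=\alpha$ and $S_\nu=\Lambda$.
\end{theorem}

\subsection{Restoring the constraint}

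Let $A$ be the affine hull of $L_g^\cN$ and let $e=\dim A$. Call $\mu_0,\dots,\mu_e\in\cN_0$ a \emph{surrounding family} if all $h(\mu_i)>c$ and the points $\int g\,d\mu_i$ span a simplex containing $\alpha$ in its interior relative to $A$. The latter condition is open.

\begin{lemma}\label{repair}
\begin{enumerate}
\item[(1)] If $\mu\in M_g^\cN(\alpha)$ and $h(\mu)>c$, every neighborhood of $\mu$ contains a surrounding family.
\item[(2)] Let $\{\mu_i\}$ be a surrounding family. Let $\xi_n\in\cJ_0$ satisfy $\int g\,d\bar\xi_n\to\alpha$ and $\liminf h(\bar\xi_n)\ge c$. Then for large $n$ there are $t_n\in(0,1)$ with $t_n\to0$, and $\zeta_n\in\cJ_0$ with $\bar\zeta_n$ in the convex hull $\cov\{\mu_i\}$, such that $(1-t_n)\xi_n+t_n\zeta_n\in\cG$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose $\nu_0,\dots,\nu_e\in\cN$ whose integrals span a simplex around $\alpha$. For small $s>0$ the measures $(1-s)\mu+s\nu_i$ have the same property, are near $\mu$, and have entropy greater than $c$. Approximate them using (ED).

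(2) There are $r,\sigma>0$ such that all measures in $\cov\{\mu_i\}$ have entropy at least $c+\sigma$, and their integrals cover the closed $r$-ball about $\alpha$ in $A$. Write $\alpha_n=\int g\,d\bar\xi_n$. Choose $t_n\to0$ with $t_n>0$, $|\alpha_n-\alpha|\le t_nr$ and $h(\bar\xi_n)\ge c-t_n\sigma$. Choose $\zeta_n\in\cJ_0$ with $\bar\zeta_n\in\cov\{\mu_i\}$ and
\[
\int g\,d\bar\zeta_n=\alpha-\frac{1-t_n}{t_n}(\alpha_n-\alpha).
\]
The second marginal of $(1-t_n)\xi_n+t_n\zeta_n$ has integral $\alpha$. Its entropy is at least $(1-t_n)(c-t_n\sigma)+t_n(c+\sigma)=c+t_n^2\sigma$.
\end{proof}

\subsection{Proof of Theorem \ref{abstract}}

Since $c<H_g^\cN(\alpha)$, a surrounding family exists.

(1) Approximate the given measure by (ED), and lift the approximations to $\cJ_0$. Correct them by Lemma \ref{repair}(2) and pass to a convergent subsequence.

(2) Let $\xi\in\cG$. Theorem \ref{key} gives $\xi_n\in\cJ_0$ with $\xi_n\to\xi$ and $D(\xi_n)\to0$. By Lemma \ref{defect}(3), Lemma \ref{repair}(2) applies to this sequence. It gives elements $\xi_n'\in\cG$ with $\xi'_n\to\xi$ and $D(\xi'_n)\le D(\xi_n)+4t_n\to0$. So for each $q\ge1$ the open set $\{D<1/q\}$ is dense in $\overline\cG$.

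Let $O$ be a nonempty open subset of $\Lambda$. It meets a member of $\cH$, so by (F4) some $\zeta\in\cJ_0$ has $\bar\zeta(O)>0$. Apply Lemma \ref{repair}(2) to $(1-\frac1n)\xi+\frac1n\zeta$. This shows that
\begin{equation}\label{support}
\xi\text{ is a limit of elements }\xi'\in\cG\text{ with }\bar\xi'(O)>0.
\end{equation}
The condition $\bar\xi'(O)>0$ is open. Intersect these open dense sets over all $q$ and over a countable base of sets $O$. Baire's theorem gives (2).

The last assertion follows from Lemma \ref{defect}(2), because $\int g\,d\bar\xi=\alpha$ on $\overline\cG$. \qed

\subsection{Proof of Theorem \ref{A}}

The set $M_g(\alpha,c)$ is nonempty, so (3) implies (1). Composing an isomorphism with the phase $\theta_\Lambda$ shows that (1) implies (2). Theorem \ref{abstract}, with $\cH=\{\Lambda\}$ and $\cN=\cM(\Lambda)$, shows that (2) implies (3). \qed

\section{Proofs of Theorems \ref{B}, \ref{C} and \ref{D}}\label{s4}

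\subsection{Strictly ergodic copies}

For a basic set $K$ let $O_K=K\setminus(\Delta^s\cup\Delta^u)$, with the notation of (F3). This is a nonempty open subset of $K$.

\begin{lemma}\label{enlarge}
Let $Y$ be a compact invariant subset of positive entropy of a basic set $K$. Let $V'\subset\cM(K)$ be an open set containing $\cM(Y)$, all of whose elements give positive measure to $O_K$. Then there is a basic set $K'$ with $Y\subset K'\subset K$ and $\cM(K')\subset V'$. If $K$ is not mixing, one can also require $\Gamma(K')=\Gamma(K)$.
\end{lemma}

\begin{proof}
Use the coding (F3), with $\Sigma$ given by a graph. The set $\pi^{-1}Y$ is the suspension of a subshift $Y'\subset\Sigma$. Choose $p$ so that any two symbols can be joined using at most $p$ intermediate symbols. If $\Sigma$ is mixing, arrange that both $p-1$ and $p$ intermediate symbols are always possible.

Call $i$ an \emph{$n$-defect} of $x\in\Sigma$ if $x_i\cdots x_{i+n-1}$ is not a word of $Y'$. Let $\Sigma_n$ consist of the $x\in\Sigma$ with at most $n+p$ such defects among any $n^2$ consecutive positions. This is a subshift of finite type containing $Y'$.

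A fixed word that does not occur in $Y'$ has frequency at most $(n+p)/n^2$ in $\Sigma_n$ once $n$ exceeds its length. So every limit of invariant measures on $\Sigma_n$, as $n\to\infty$, is carried by $Y'$. We may therefore fix $n$ such that all invariant measures on the suspension of $\Sigma_n$ project into $V'$.

Join a left half of a point of $Y'$ to a right half of a point of $Y'$ using at most $p$ symbols. The result lies in $\Sigma_n$. Hence, in a higher block graph presenting $\Sigma_n$, all vertices that are words of $Y'$ belong to one strongly connected component. It defines a transitive subshift of finite type $\Sigma'$ with $Y'\subset\Sigma'\subset\Sigma_n$. If $\Sigma$ is mixing, there are connections whose lengths differ by one, so $\Sigma'$ is mixing.

Let $K'=\pi(\Sigma'_\rho)$. Then $Y\subset K'$, and $\cM(K')\subset V'$ since invariant measures lift. The set $K'$ misses $\Delta^s$, for otherwise $K'\cap\Delta^s$ would carry an invariant measure giving zero mass to $O_K$. Likewise it misses $\Delta^u$. Thus $\pi^{-1}K'=\Sigma'_\rho$ and $\pi$ is injective there. Since $\Sigma'_\rho$ is locally maximal in $\Sigma_\rho$, the set $K'$ is locally maximal in $K$, and hence in $M$. It is transitive and has positive entropy, so it is a basic set.

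If $\Gamma(K)=\tau\Z$, then $\rho\equiv\tau$ and $\Sigma'$ is mixing. So $\Gamma(K')=\tau\Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $A$ be the affine hull of $L_g$. Call a basic set $K\subset\Lambda$ \emph{admissible} if $\alpha$ is interior, relative to $A$, to $\{\int g\,d\mu:\mu\in\cM(K)\}$, and $K$ carries a measure in $V\cap M_g(\alpha)$ of entropy greater than $c$. The set $\Lambda$ is admissible: mix a measure in $V\cap M_g(\alpha,c)$ with a small amount of a measure in $M_g(\alpha)$ of entropy greater than $c$.

If some admissible set is not mixing, let $K_0$ be such a set, taking $K_0=\Lambda$ when possible. Otherwise let $K_0=\Lambda$. Put $\Gamma'=\Gamma(K_0)$. This choice satisfies the last sentence of the theorem.

Fix a $\Gamma'$-compatible $\bZ$ of entropy $c$. A \emph{good pair} $(K,\xi)$ consists of an admissible $K\subset K_0$ with $\Gamma(K)=\Gamma'$ and a joining $\xi\in\cJ(K)$ with $\bar\xi\in V\cap M_g(\alpha)$ and $h(\bar\xi)>c$. Here phases are restrictions of $\theta_{K_0}$. There is a good pair $(K_0,\xi_0)$.

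\begin{claim}\label{shrink}
Given a good pair $(K,\xi)$, an open neighborhood $U$ of $\xi$ and $\eta>0$, there is a good pair $(K',\xi')$ with $K'\subset K$, $\xi'\in U$ and $D(\xi')<\eta$, such that $\cM(K')$ is a subset of $V$ of diameter less than $\eta$.
\end{claim}

We work with $\cH=\{K\}$ and $\cN=\cM(K)$. By \eqref{support} we may assume that $\bar\xi(O_K)>0$. Let $V'\subset V$ be a convex open neighborhood of $\bar\xi$ in $\cM(K)$, of diameter less than $\eta$, all of whose elements give positive measure to $O_K$.

Take a surrounding family $\{\mu_i\}$ in $V'$, and a number $c'$ with $c<c'<\min_ih(\mu_i)$. Apply Theorem \ref{key} and Lemma \ref{defect}(3) to each $\mu_i$, with a compatible flow of entropy $c'$ in place of $\bZ$. This replaces the family by a nearby surrounding family, still denoted $\{\mu_i\}$, with $\cM(S_{\mu_i})\subset V'$.

Now apply Theorem \ref{key} to $\xi$ and $\bZ$, and correct the result by Lemma \ref{repair}(2) using this family. We obtain
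\[
\xi'=(1-t)\xi''+t\zeta\in U\cap\cG,\qquad D(\xi')<\eta,
\]
where $\cM(S_{\bar\xi''})\subset V'$ and $\bar\zeta\in\cov\{\mu_i\}$.

Let $Y=S_{\bar\xi''}\cup\bigcup_iS_{\mu_i}$. Every invariant measure on $Y$ is a convex combination of invariant measures on these finitely many sets, so $\cM(Y)\subset V'$. Lemma \ref{enlarge} gives a basic set $K'\supset Y$ with $\cM(K')\subset V'$. It is admissible, since it carries $\bar\xi'$ and the $\mu_i$. Moreover $\Gamma(K')=\Gamma'$. If $\Gamma'$ is discrete this is part of Lemma \ref{enlarge}, and otherwise all admissible sets are mixing. This proves the claim.

\smallskip
By the claim and the upper semi-continuity of $D$, we obtain good pairs $(K_n,\xi_n)$ and compact neighborhoods $U_n$ of $\xi_n$, $n\ge1$, such that
\[
K_{n+1}\subset K_n,\quad U_{n+1}\subset U_n,\quad D<1/n\text{ on }U_n,\quad
\cM(K_n)\subset V,\quad\operatorname{diam}\cM(K_n)<1/n.
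\]
Let $\xi$ be a limit point of $(\xi_n)$. Then $D(\xi)=0$, so $\nu=\bar\xi$ is a copy of $\bZ$. It lies in $M_g(\alpha)$ and in every $\cM(K_n)$, hence in $V$. It is the only invariant measure on $\bigcap_nK_n$. Every nonempty compact invariant subset of $S_\nu$ must therefore carry $\nu$, so $S_\nu$ is strictly ergodic.
\end{proof}

\subsection{Almost Borel embeddings}

The idea is to embed each ergodic measure separately, and to keep the images apart by one additional constraint.

\begin{proof}[Proof of Theorem \ref{C}]
Realize the Borel flow as an invariant Borel subset $Z$ of a continuous flow on a compact set $\hat Z\subset\mathbb B$ \cite{BK}. Let $\mathcal E$ be the Borel set of ergodic measures carried by $Z$. Entropy is a Borel function on $\mathcal E$.

By Theorem \ref{A}, $M_g(\alpha)$ contains measures of different entropies. So there is $f\in C(\Lambda,\R)$ for which $I=\{\int f\,d\mu:\mu\in M_g(\alpha)\}$ is a nondegenerate interval. For $\beta$ in its interior, $(\alpha,\beta)\in\ri L_{(g,f)}$ by \cite[Theorem 6.8]{Ro}. The function $\beta\mapsto H_{(g,f)}(\alpha,\beta)$ is concave on $I$, with supremum $H_g(\alpha)$. So for each $n$ it exceeds $H_g(\alpha)-1/n$ on an open subinterval. Choose pairwise disjoint Cantor sets in these subintervals. They yield a Borel injection $\beta:\mathcal E\to\operatorname{Int}I$ with
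\[
h(m)<H_{(g,f)}(\alpha,\beta(m))\qquad(m\in\mathcal E).
\]

Let $C_m$ be the set of invariant probability measures $\xi$ on $\hat Z\times\Lambda$ with first marginal $m$ and with $\bar\xi\in M_{(g,f)}((\alpha,\beta(m)),h(m))$. It is compact by (F4). It equals the corresponding set $\overline\cG$, since mixing with an element of $\cG$ makes the entropy inequality strict. By Theorem \ref{abstract}, each open set $\{D<1/n\}$ is dense in $C_m$.

The set $\{(m,\xi):\xi\in C_m\}$ is Borel with compact sections. So $\{m:C_m\cap O\neq\emptyset\}$ is Borel for every open set $O$ of measures \cite[28.8]{Ke}. Enumerate a countable base. Inductively, let $O_n(m)$ be its first member that meets $C_m$, has diameter less than $1/n$, and has closure inside $O_{n-1}(m)\cap\{D<1/n\}$. These sets shrink to a point $\xi_m\in C_m$ with $D(\xi_m)=0$, and $\xi_m$ is Borel in $m$.

Let $a_m(z)$ and $b_m(y)$ be the conditional expectations, under $\xi_m$, of $y$ given $z$ and of $z$ given $y$. Computing them as martingale limits along fixed sequences of finite partitions makes them jointly Borel. Let $R$ be the set of $(z,y)\in Z\times\Lambda$ such that $z$ is generic for some $m\in\mathcal E$, $y$ is generic for $\bar\xi_m$, and
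\[
a_m(T_tz)=\phi_ty,\qquad b_m(\phi_ty)=T_tz\qquad\text{for Lebesgue-a.e. }t.
\]
This set is Borel and invariant. By Lemma \ref{defect}(2), the ergodic theorem and Fubini's theorem, $\xi_m(R)=1$ for every $m$.

For $(z,y)\in R$, the point $z$ determines $m$ and then $y$. Conversely, the Birkhoff average of $f$ at $y$ is $\beta(m)$, so $y$ determines $m$ and then $z$. By the Lusin--Souslin theorem \cite[15.1]{Ke}, $R$ is the graph of a Borel injection on an invariant Borel set. This set has measure one for every $m\in\mathcal E$, so it is full. The map is equivariant and takes values in $R_g(\alpha)$.
\end{proof}

\begin{corollary}\label{class}
Two mixing basic sets have the same topological entropy if and only if their sets of non-periodic points have full subsets on which the flows are Borel isomorphic.
\end{corollary}

\begin{proof}
One direction is the variational principle. For the other we follow \cite{Ho13}. A mixing basic set has a unique measure of maximal entropy \cite{Bo74}, and it is a Bernoulli flow \cite{Ra,LLS}. Bernoulli flows of equal entropy are isomorphic \cite{Or}. It remains to compare the sets of non-periodic points that are not generic for these two measures. By Theorem \ref{C} with $g=0$, each embeds in the other after removing the complement of a full set. The Cantor--Bernstein argument modulo such null sets \cite{Ho13} finishes the proof.
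\end{proof}

\subsection{The counterexample}

We build a mixing horseshoe whose mixing is lost as soon as one closed orbit is avoided. Compare \cite[Section 6]{QS12} for a related difficulty with forbidden words, and \cite{Sl} for category obstructions to Borel cross-sections.

\begin{proof}[Proof of Theorem \ref{D}]
Take a $C^\infty$ diffeomorphism of $S^2$ with a Smale horseshoe $\Omega\cong\{0,1\}^{\Z}$. Choose smooth functions $u_k:S^2\to[0,1]$ whose restriction to $\Omega$ is the indicator of $\{x_0=\dots=x_{k-1}=0\}$. Choose positive rationals $c_k$ with $c_k\|u_k\|_{C^k}\le2^{-k}$. Then $\rho=1+\sum_{k\ge1}c_ku_k$ is smooth. In the suspension flow with roof $\rho$, the suspension $\Lambda$ of $\Omega$ is a basic set.

The closed orbit with itinerary $(10^n)^\infty$ has period
\[
p_n=n+1+\sum_{k=1}^n(n-k+1)c_k.
\]
Thus $\Gamma(\Lambda)$ contains $p_{n+1}-2p_n+p_{n-1}=c_{n+1}$. These numbers are positive and tend to zero, so $\Lambda$ is mixing.

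Every minimal set $Y\subset\Lambda$ has a continuous eigenfunction of modulus one and nonzero frequency. This is clear for the closed orbit of $0^\infty$. Any other minimal set is the suspension of a subshift with bounded runs of zeros. There $q\rho$ is integer-valued for some integer $q\ge1$, and $(x,s)\mapsto e^{2\pi iqs}$ is such an eigenfunction. This proves (1).

For (2), let $(Z,(T_t))$ be minimal and topologically mixing, and suppose that $\psi:Z\to\Lambda$ is Borel and equivariant. The restriction of $\psi$ to some residual set $Z_1$ is continuous. By the Kuratowski--Ulam theorem, the invariant set
\[
Z^*=\{z:T_tz\in Z_1\text{ for a residual set of }t\}
\]
is residual. The restriction of $\psi$ to $Z^*$ is continuous as well. Indeed, if $z_n\to z$ in $Z^*$, a single $T_t$ moves all these points into $Z_1$, and we apply equivariance.

Fix $z\in Z^*$. It is uniformly recurrent, hence so is $\psi(z)$, and the orbit closure $Y$ of $\psi(z)$ is minimal. The orbit of $z$ is dense, so $\psi(Z^*)\subset Y$. Composing $\psi$ with the eigenfunction of $Y$ gives a continuous $\varphi:Z^*\to S^1$ with $\varphi\circ T_t=e^{2\pi i\omega t}\varphi$ and $\omega\ne0$.

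Take a nonempty open $U\subset Z$ such that $\varphi(U\cap Z^*)$ has diameter less than $1$. By mixing there is $t$ with $e^{2\pi i\omega t}=-1$ and $U\cap T_{-t}U\ne\emptyset$. This open set meets $Z^*$, so $\varphi(U\cap Z^*)$ contains two antipodal points. This is a contradiction.
\end{proof}

\section{Singular hyperbolic attractors}\label{s5}

A compact invariant set $\Lambda$ is \emph{singular hyperbolic} if it has a dominated splitting $E^{ss}\oplus E^{cu}$ such that $E^{ss}$ is uniformly contracted and the area of every $2$-plane in $E^{cu}$ is uniformly expanded. A \emph{homoclinic class} is the closure of the transverse homoclinic points of a hyperbolic closed orbit. We consider the following hypothesis.
\begin{description}
\item[(H)] $\Lambda$ is a singular hyperbolic homoclinic class, not reduced to one orbit, and any two of its closed orbits are homoclinically related.
\end{description}
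Let $\cM_1(\Lambda)$ be the set of measures in $\cM(\Lambda)$ that give no mass to the singularities. Define $\Gamma(\Lambda)$ from the closed orbits of $\Lambda$ as before.

\begin{theoremalph}\label{E}
Assume (H), and let $\cN=\cM_1(\Lambda)$. If $\cM_1(\Lambda)$ is dense in $\cM(\Lambda)$, one may take $\cN=\cM(\Lambda)$ instead. Let $g\in C(\Lambda,\R^d)$ and $\alpha\in\ri L_g^\cN$. For every $\Gamma(\Lambda)$-compatible abstract flow $\bZ$ of entropy $c<H_g^\cN(\alpha)$, the copies $\nu$ of $\bZ$ with $\int g\,d\nu=\alpha$ and $S_\nu=\Lambda$ are dense in $M_g^\cN(\alpha,c)$.
\end{theoremalph}

Call a basic set a \emph{horseshoe} if its local cross-sections are totally disconnected. We use two results of Shi, Tian, Varandas and Wang, in the form quoted in \cite[Section 5.2]{HT}.

\begin{lemma}[{\cite[Lemma 4.5, Propositions 4.12 and 4.13]{STVW}}]\label{stvw}
\begin{enumerate}
\item[(1)] Two horseshoes containing homoclinically related closed orbits lie in a common horseshoe.
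\item[(2)] Assume (H), and let $\cN$ be as in Theorem \ref{E}. For $\mu\in\cN$ and $\eps>0$, every neighborhood of $\mu$ contains an ergodic measure $\nu$ that is carried by a horseshoe in $\Lambda$ and has $h(\nu)>h(\mu)-\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{E}]
Let $\cH$ be the family of horseshoes contained in $\Lambda$. The common horseshoe in Lemma \ref{stvw}(1) lies in $\Lambda$, because its closed orbits are dense in it and are homoclinically related to those of $\Lambda$. So $\cH$ is directed.

By the Birkhoff--Smale theorem, every closed orbit of $\Lambda$ lies in a member of $\cH$, as does each of its transverse homoclinic points. Hence the union of $\cH$ is dense in $\Lambda$, and the group of $\cH$ is $\Gamma(\Lambda)$. Lemma \ref{stvw}(2) is condition (ED), so Theorem \ref{abstract} applies. The copies it provides belong to $\cM_1(\Lambda)$, since $\bZ$ gives no mass to fixed points.
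\end{proof}

\begin{remark}
Every geometric Lorenz attractor of a $C^r$ vector field, $r\ge2$, satisfies (H). So Theorem \ref{E} applies to it with $\cN=\cM_1(\Lambda)$ and no genericity assumption.

For $C^r$-generic geometric Lorenz attractors and for $C^1$-generic non-trivial singular hyperbolic attractors, (H) holds and $\cM_1(\Lambda)$ is dense in $\cM(\Lambda)$; see \cite[Section 5.1]{HT} and the references there. Generically $\Gamma(\Lambda)=\R$ as well. For these attractors conclusion (3) of Theorem \ref{A} therefore holds for \emph{every} abstract flow of entropy less than $H_g(\alpha)$. Entropy is upper semi-continuous there \cite{PYY}, so \cite[Theorem C]{HT} follows as in Remark \ref{recover}. We do not prove that $\Gamma(\Lambda)=\R$ for every attractor with a singularity, which is why compatibility remains in the statement of Theorem \ref{E}.
\end{remark}

\end{document}
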